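\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definitionintro}[theoremintro]{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aff}{\mathbb{A}}

\begin{document}

\title[Generic bounds by counting exponents]{Generic bounds for Frobenius closure and tight closure by counting exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brenner and Fischbacher-Weitz used the cohomology of syzygy bundles to turn a degree bound for ideal membership in a polynomial ring into generic degree bounds for tight closure, Frobenius closure and ideal membership in standard-graded algebras of the same dimension. We derive all three bounds from one inclusion for Frobenius powers, whose proof needs only division with remainder and the non-vanishing of a minor. The argument also shows that the bound for Frobenius closure holds without normality, and it gives an explicit Frobenius exponent.
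\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic $p>0$, and suppose that forms $g_1,\ldots,g_n$ of degrees $a_1,\ldots,a_n$ in $P=k[x_0,\ldots,x_d]$ generate an ideal containing $P_m$. The least $m$ for which such forms exist is predicted by Fr\"oberg's conjecture \cite{Fr}. If $P$ is replaced by another standard-graded algebra $R$ of dimension $d+1$, the degree from which on generic forms of degrees $a_i$ generate everything depends on $R$. Brenner and Fischbacher-Weitz \cite{BFW} discovered that one gets a bound independent of $R$ by passing to either of the following closures. The purpose of this note is to give an elementary proof of their theorem.

\begin{definitionintro}
Let $I=(f_1,\ldots,f_n)$ be an ideal of a Noetherian ring $R$ of characteristic $p$. The letter $q$ always denotes a power $p^e$ with $e\geq 0$, and $I^{[q]}=(f_1^q,\ldots,f_n^q)$. An element $h$ lies in the \emph{Frobenius closure} $I^F$ if $h^q\in I^{[q]}$ for some $q$. It lies in the \emph{tight closure} $I^*$ if some $u$ outside all minimal primes of $R$ satisfies $uh^q\in I^{[q]}$ for all large $q$.
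\end{definitionintro}

Inclusion bounds for tight closure in graded rings were given by Smith \cite{Sm} in terms of the degrees of the generators, and by Brenner \cite{Br} in terms of slopes of syzygy bundles. The generic bounds of \cite{BFW} are proved there as follows. The last twists in the minimal free resolution of $(g_1,\ldots,g_n)$ are estimated, and the resolution is pulled back to $\operatorname{Proj}R$. Serre vanishing for the last syzygy bundle is carried to the first one through connecting homomorphisms, and the semicontinuity theorem is applied to a family of such bundles. This is the only earlier proof that we know of. The statement below contains their main result \cite[Theorem 3.4]{BFW}; the notions of genericity are recalled in Definition \ref{generic}.

\begin{theoremintro}\label{intro}
Let $R$ be a standard-graded $k$-algebra of dimension $d+1\geq 1$ with graded Noether normalization $P=k[x_0,\ldots,x_d]\subseteq R$. Assume that $P_m\subseteq(g_1,\ldots,g_n)$ for some forms $g_i\in P$ of degree $a_i$. For ideals $I=(f_1,\ldots,f_n)$ with $f_i\in R_{a_i}$ the following hold.
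\begin{enumerate}
\item[(a)] $R_{m+d}\subseteq I^*$, countably generically and in the generic point.
\item[(b)] $R_{m+d+1}\subseteq I^F$, generically.
\item[(c)] $R_{m+d+1+a(R)}\subseteq I$, generically, provided that $R$ is Cohen--Macaulay with $a$-invariant $a(R)$.
\end{enumerate}
\end{theoremintro}

In \cite{BFW}, part (b) requires $R$ to be normal. Our proof has three steps. Let $c$ be the largest degree of a minimal homogeneous generator of the $P$-module $R$.
\begin{enumerate}
\item[1.] Dividing the exponents of a monomial by $q$ shows that
\[ R_{\geq q(m+d)+c-d}\subseteq I^{[q]} \]
for the special choice $f_i=g_i$ (Lemma \ref{count}).
\item[2.] For fixed $q$, this inclusion says that a certain matrix has full rank, so it holds on an open set of tuples $(f_1,\ldots,f_n)$ (Lemma \ref{open}).
\item[3.] Using all $q$ gives (a), using one $q\geq c-d$ gives (b), and using $q=1$ gives (c).
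\end{enumerate}

The ingredients are known. The plan of starting from $g_1,\ldots,g_n$ and then moving the generators is that of \cite{BFW}. The count in Step 1 is the pigeonhole argument from Hochster and Huneke's proof of the Brian\c{c}on--Skoda theorem \cite[Theorem 5.4]{HH}. For regular rings it appears in nearly the present form in \cite[Example 2.7(iii)]{HMTW}, and for $R=P$ the bound also follows from the formula for socle degrees in \cite[Observation 1.7]{KV}. The passage from a linear bound for Frobenius powers to the two closures is as in \cite{Br}. What we add is the observation that the inclusion in Step 1 can itself be moved in the family, so that neither a resolution nor a sheaf has to be introduced.

\section{A degree bound for Frobenius powers}

We keep the hypotheses of Theorem \ref{intro}. Thus $R_0=k$, the algebra $R$ is generated by $R_1$, the $x_j$ have degree one, and $R$ is a finite $P$-module. With $c$ as above, put
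\[ t(q)=q(m+d)+c-d . \]

\begin{lemma}\label{count}
For every $q$ we have $R_{\geq t(q)}\subseteq(g_1^q,\ldots,g_n^q)R$.
\end{lemma}

\begin{proof}
The space $R_{\geq t(q)}$ is spanned by products $x^\alpha r$, where $r\in R$ is homogeneous of degree at most $c$ and $x^\alpha\in P$ is a monomial of degree $|\alpha|\geq q(m+d)-d$. Write $\alpha=q\beta+\rho$ with $0\leq\rho_j\leq q-1$ for $j=0,\ldots,d$. Then
\[ q|\beta|\ \geq\ q(m+d)-d-(d+1)(q-1)\ =\ q(m-1)+1, \]
so $|\beta|\geq m$. Hence $x^\beta\in(g_1,\ldots,g_n)$. Taking $q$-th powers gives $x^{q\beta}\in(g_1^q,\ldots,g_n^q)$, and $x^\alpha r$ is a multiple of $x^{q\beta}$.
\end{proof}

\section{Rank argument}

We use the parameter space and the terminology of \cite[Section 2]{BFW}.

\begin{construction}
Fix generators of $R$ of degree one. For each $i$, let $G_i=\sum_\nu W_{i\nu}y^\nu$, where $y^\nu$ runs through the monomials of degree $a_i$ in these generators and the $W_{i\nu}$ are indeterminates. So $G_i\in k[W]\otimes_kR$. Put $\Aff=\operatorname{Spec}k[W]$. A point $z\in\Aff$, closed or not, gives the standard-graded $\kappa(z)$-algebra $R_z=\kappa(z)\otimes_kR$ of dimension $d+1$ and the ideal $I_z\subseteq R_z$ generated by the images of the $G_i$. Every tuple $(f_1,\ldots,f_n)$ with $f_i\in R_{a_i}$ comes from a $k$-rational point.
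\end{construction}

\begin{definition}\label{generic}
A statement about $(R,I)$ holds \emph{generically} if it is true for $(R_z,I_z)$ for all $z$ in a non-empty open subset of $\Aff$. It holds \emph{countably generically} if it is true for all $z$ in a countable intersection of such subsets. It holds \emph{in the generic point} if it is true for the generic point $\eta$ of $\Aff$, that is, for $(G_1,\ldots,G_n)\subseteq k(W)\otimes_kR$.
\end{definition}

In \cite{BFW} the space $\Aff$ is replaced by the non-empty open subset on which the generators are nonzero and generate an $R_+$-primary ideal. This makes no difference, because $\Aff$ is irreducible.

\begin{lemma}\label{open}
For every $q$ and every $t\geq 0$, the set of $z\in\Aff$ with $(R_z)_{\geq t}\subseteq I_z^{[q]}$ is open.
\end{lemma}

\begin{proof}
Since $R_z$ is standard-graded, it suffices to test the inclusion in degree $t$. There it means that the $\kappa(z)$-linear map obtained by specializing
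\[ \bigoplus_{i=1}^n k[W]\otimes_kR_{t-qa_i}\longrightarrow k[W]\otimes_kR_t,
\qquad (h_i)\longmapsto\sum_i h_iG_i^q, \]
at $z$ is surjective. In $k$-bases of the graded pieces of $R$, the displayed map is a matrix over $k[W]$. Its specialization is surjective exactly when some minor of size $\dim_kR_t$ does not vanish at $z$.
\end{proof}

\section{From Frobenius powers to the generic bounds}

We now prove Theorem \ref{intro} in a more precise form.

\begin{theorem}\label{main}
For every $q$, the set
\[ U_q=\{z\in\Aff:\ (R_z)_{\geq t(q)}\subseteq I_z^{[q]}\} \]
is open and non-empty, and the following hold.
\begin{enumerate}
\item[(a)] If $z\in\bigcap_qU_q$, in particular if $z=\eta$, then $(R_z)_{\geq m+d}\subseteq I_z^*$.
\item[(b)] Fix $q\geq c-d$. If $z\in U_q$, then $h^q\in I_z^{[q]}$ for all $h\in(R_z)_{\geq m+d+1}$. Hence $(R_z)_{\geq m+d+1}\subseteq I_z^F$.
\item[(c)] If $z\in U_1$, then $(R_z)_{\geq m+c}\subseteq I_z$. If $R$ is Cohen--Macaulay, then $c=d+1+a(R)$.
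\end{enumerate}
\end{theorem}

\begin{proof}
The set $U_q$ is open by Lemma \ref{open}. By Lemma \ref{count} it contains any rational point representing $(g_1,\ldots,g_n)$. Being non-empty and open, it also contains $\eta$.

(a). The minimal primes of $R_z$ are homogeneous, and they are strictly contained in $(R_z)_+$ because $\dim R_z>0$. By prime avoidance, some $v\in(R_z)_+$ lies in none of them. Put $u=v^c$. For $h\in(R_z)_{\geq m+d}$ and every $q$,
\[ uh^q\in(R_z)_{\geq q(m+d)+c}\subseteq(R_z)_{\geq t(q)}\subseteq I_z^{[q]} . \]

(b). We have $h^q\in(R_z)_{\geq q(m+d)+q}$, and $q(m+d)+q\geq t(q)$ by the choice of $q$.

(c). The inclusion holds because $t(1)=m+c$. The equality is standard (cf.\ \cite[Section 3.6]{BH}), and we recall the reason. By definition, $a(R)$ is the top degree of $H^{d+1}_{R_+}(R)=H^{d+1}_{P_+}(R)$. If $R$ is Cohen--Macaulay, it is free over $P$, say $R\cong\bigoplus_jP(-b_j)$, and $c=\max_jb_j$. As $H^{d+1}_{P_+}(P)$ has top degree $-d-1$, we get $a(R)=c-d-1$.
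\end{proof}

\begin{remark}
The ring $R$ need not be reduced or equidimensional, and $k$ need not be algebraically closed. Part (c) involves only $q=1$, so its proof is valid in characteristic zero as well.
\end{remark}

\section{Examples and sharpness}

The first example shows that the function $t(q)$ cannot be lowered in general.

\begin{example}
Let $R$ be Cohen--Macaulay, let $n=d+1$, and take $g_i=x_{i-1}^{a_i}$ with $a_i\geq1$ and $m=\sum_ia_i-d$. Any parameters $f_i$ of degrees $a_i$ form a regular sequence, and so do their $q$-th powers. With the $b_j$ as above, $R/I^{[q]}$ therefore has Hilbert series
\[ \Bigl(\sum_j\lambda^{b_j}\Bigr)\prod_{i=1}^{d+1}\frac{1-\lambda^{qa_i}}{1-\lambda}. \]
This is a polynomial of degree $c+q\sum_ia_i-d-1=t(q)-1$. So $R_{t(q)-1}\not\subseteq I^{[q]}$ for every $q$.
\end{example}

The second one includes rings that are not normal.

\begin{example}
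Let $R=k[x,y,w]/(H)$, where $H$ is any form of degree $\delta\geq 1$ containing the term $w^\delta$. It may be reducible or have repeated factors. For $P=k[x,y]$ we have $d=1$ and $c=\delta-1$. For $b\geq1$, the ideal $(x^{2b},x^by^b,y^{2b})$ contains $P_{3b-1}$. Thus an ideal $I\subseteq R$ generated by three forms of degree $2b$ satisfies $R_{3b}\subseteq I^*$ countably generically. Generically it satisfies $R_{3b+1}\subseteq I^F$ and $R_{3b+\delta-2}\subseteq I$. If $p\geq\delta-2$, one application of Frobenius suffices: for generic $I$, every $h\in R_{3b+1}$ has $h^p\in I^{[p]}$.
\end{example}

\end{document}
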